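\documentclass[conference,a4paper]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prp}{Proposition}
\newtheorem{dfn}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\rx}{\mathbf{x}}
\newcommand{\Prob}{\mathrm{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\ldim}{\underline{\dim}_{\mathrm{B}}}
\newcommand{\lR}{\underline{R}_{\mathrm{B}}}
\newcommand{\T}{\mathsf{T}}

\begin{document}

\title{A Short Proof of Achievability for\\ Phaseless Analog Compression}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Riegler and Taub\"ock (2015) showed that a random vector in $\R^n$ can be
recovered up to sign, with error probability at most $\varepsilon$, from
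$\lfloor Rn\rfloor$ generic phaseless measurements when $R$ exceeds the lower
Minkowski dimension compression rate and $n$ is large. Their proof rests on a
concentration of measure inequality for quadratic forms of rank two. We give a
short, self-contained proof that needs no such inequality: if two signals have
the same $m$ measurements, then one can solve for one entry in each row of the
measurement matrix, and these $m$ entries are confined to a set of volume zero.
\end{abstract}

\section{Introduction}

Detectors in optics and crystallography record intensities and lose phases. In
the real-valued model of this situation, one observes $y=|Ax|$, where
$A\in\R^{m\times n}$ and absolute values are taken entry by entry, and asks for
$x\in\R^n$ up to a global sign. For generic $A$, every $x$ is determined once
$m\geq 2n-1$ \cite{BCE}, and Lebesgue almost every $x$ is determined once
$m\geq n+1$ \cite{FMNW}.

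Fewer measurements suffice when $x$ is drawn from a low-dimensional source. Wu
and Verd\'u \cite{WV} bounded the number of linear measurements needed in terms
of Minkowski dimension, and Riegler and Taub\"ock \cite{RT} proved that the same
bound holds for phaseless measurements. The proof in \cite{RT} fixes $x$, draws
$A$ at random, and considers a competing signal $u$. The case $x=0$ is settled
by a null-space result from \cite{SRB}, and competitors parallel to $x$ are
treated separately. For the remaining ones, a covering argument leads to the
probability that $|a^\T(uu^\T-xx^\T)a|$ is small for a random row $a^\T$. This
probability is bounded by diagonalizing the quadratic form and estimating an
area between hyperbolas. A complex version followed in \cite{TR}.

Later work sharpened the linear theory. Alberti \emph{et al.} \cite{ABDKR}
obtained zero error probability, Bara\'nski, Gutman, and \'Spiewak \cite{BGS}
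passed to Hausdorff measure, and Riegler \emph{et al.} \cite{RKSB} treated
matrices measured through $a^\T Xb$ with generic pairs $(a,b)$. These proofs
also combine a covering with a small-ball estimate for a random matrix. We know
of no later proof of the real phaseless theorem.

\emph{Contributions:}
We prove the main result of \cite{RT}, stated as Theorem~\ref{thm} below, using
only compactness and Fubini's theorem. If $|Au|=|Ax|$ and $u\neq\pm x$, then each
row of $A$ satisfies a nontrivial linear equation, which we solve for one of its
entries. With $x$ and all other entries held fixed, the $m$ solved entries are a
Lipschitz function of $u$ wherever the denominators stay away from zero. Since
$u$ ranges over a set of dimension less than $m$, they fill no volume in $\R^m$.
There is no random matrix ensemble, no small-ball estimate, and no appeal to the
linear theory. The cases distinguished in \cite{RT} are all handled at once.

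The ingredients have precedents. The deduction of the theorem from
Proposition~\ref{prp}, and the exchange of the roles of $A$ and $x$ by Fubini's
theorem, are as in \cite{RT}. Splitting according to sign patterns goes back at
least to \cite{BCE}. Discarding bad parameters by a dimension count is classical
\cite{Whitney}; see \cite{DG} for a semialgebraic version that applies to phase
retrieval. The closest argument we know is that of Alberti, Sanna, and
Santacesaria \cite[Thm.~2.5]{ASS}. They solve for some coordinates of a random
input and freeze the others, in order to identify a $C^1$-parametrized class of
unknowns in an inverse problem. Our decoder uses the familiar lift
$x\mapsto xx^\T$ \cite{CSV}. What this note adds is the observation that explicit
elimination, row by row, replaces all of the estimates in \cite{RT}.

\emph{Notation:}
Random vectors are set in boldface, and $\mu$ is the distribution of $\rx$. The
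entries of a matrix $A$ and a vector $u$ are $a_{ik}$ and $u_k$. The Euclidean
norm is $\|\cdot\|$, and $\R_\geq=[0,\infty)$. We write $u\sim x$ if
$u\in\{x,-x\}$. Lebesgue measure on $\R^{m\times n}$ is denoted by $\lambda$, and
``a.a.'' stands for ``almost all.''

\section{Main Results}

We first recall the setting of \cite{RT}.

\begin{dfn}[Source vector]
A source is a real-valued stochastic process $(\mathsf{x}_i)_{i\in\mathbb{N}}$.
Its first $n$ terms form the source vector $\rx\in\R^n$.
\end{dfn}

\begin{dfn}[Code, achievable rate]
An $(n,m)$ code is a matrix $A\in\R^{m\times n}$ together with a Borel measurable
map $g\colon\R_\geq^m\to\R^n$, the decoder. Its error probability is
$\Prob[g(|A\rx|)\not\sim\rx]$. A rate $R\in(0,1]$ is $\varepsilon$-achievable if,
for all large $n$, some $(n,\lfloor Rn\rfloor)$ code has error probability at
most $\varepsilon$.
\end{dfn}

\begin{dfn}[Minkowski dimension, compression rate]
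For a nonempty bounded set $\cU\subseteq\R^n$, let $N_\cU(\rho)$ be the least
number of open balls of radius $\rho$ that cover $\cU$. The lower Minkowski
dimension of $\cU$ is
\[
\ldim(\cU)=\liminf_{\rho\to0}\frac{\log N_\cU(\rho)}{\log(1/\rho)}.
\]
The lower Minkowski dimension compression rate of a source is
\[
\lR(\varepsilon)=\limsup_{n\to\infty}\ \inf_{\cU}\frac{\ldim(\cU)}{n},
\]
where the infimum runs over the nonempty bounded sets $\cU\subseteq\R^n$ with
$\Prob[\rx\in\cU]\geq1-\varepsilon$.
\end{dfn}

\begin{thm}[{\cite[Thm.~1]{RT}}]\label{thm}
For every source and every $\varepsilon\in(0,1)$, each rate $R\in(0,1]$ with
$R>\lR(\varepsilon)$ is $\varepsilon$-achievable with Lebesgue a.a.\ matrices.
That is, for all large $n$ and a.a.\ $A\in\R^{m\times n}$, where
$m=\lfloor Rn\rfloor$, some decoder has error probability at most $\varepsilon$.
\end{thm}

\begin{proof}
Choose $R'$ with $\lR(\varepsilon)<R'<R$. For all large $n$ we have $R'n\leq m$,
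and there is a nonempty bounded set $\cU$ with
$\Prob[\rx\in\cU]\geq1-\varepsilon$ and $\ldim(\cU)<R'n$. Now apply
Proposition~\ref{prp}.
\end{proof}

\begin{prp}[{\cite[Prop.~1]{RT}}]\label{prp}
Suppose that a random vector $\rx\in\R^n$ lies with probability at least
$1-\varepsilon$, where $\varepsilon\geq0$, in a nonempty bounded set $\cU$ with
$\ldim(\cU)<m$. Then Lebesgue a.a.\ $A\in\R^{m\times n}$ admit a Borel measurable
decoder $g$ such that $\Prob[g(|A\rx|)\not\sim\rx]\leq\varepsilon$.
\end{prp}

\begin{proof}
Section~\ref{sec:reduce} constructs the decoder and reduces the claim to
\eqref{eq:null}, which is proved in Section~\ref{sec:null}.
\end{proof}

\begin{rem}
The definition of a code requires $g$ to be Borel measurable. This point is left
implicit in \cite{RT}, and about half of Section~\ref{sec:reduce} serves to
verify it.
\end{rem}

\section{Proof of Proposition~\ref{prp}}\label{sec:reduce}

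Let $\cK$ be the closure of $\cU$. It is compact, $\mu(\cK)\geq1-\varepsilon$, and
$N_\cK(2\rho)\leq N_\cU(\rho)$. If $\ldim(\cU)<d<m$, then
$N_\cU(\rho)\leq\rho^{-d}$ for a sequence of radii tending to zero. Hence
\begin{equation}\label{eq:small}
\liminf_{\rho\to0}\rho^mN_\cK(\rho)=0.
\end{equation}
Let $\cE\subseteq\R^{m\times n}\times\R^n$ be the set of ambiguous pairs,
\[
\cE=\{(A,x): |Au|=|Ax|\text{ for some }u\in\cK,\ u\not\sim x\}.
\]
We show in Section~\ref{sec:null} that
\begin{equation}\label{eq:null}
\cE\text{ is contained in a Borel set of $(\lambda\otimes\mu)$-measure }0.
\end{equation}
By Fubini's theorem, for a.a.\ $A$ we then have $(A,x)\notin\cE$ for $\mu$-a.a.\
$x$. It therefore suffices to find, for each $A$, a Borel map $g$ with
$g(|Ax|)\sim x$ whenever $x\in\cK$ and $(A,x)\notin\cE$.

For $y$ in the compact set $\cY=\{|Au|:u\in\cK\}$, define an $n\times n$ matrix
$H(y)$ by
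\[
h_{pq}(y)=\max\{u_pu_q: u\in\cK,\ |Au|=y\},
\]
and put $H(y)=0$ for $y\notin\cY$. The set $\{y\in\cY:h_{pq}(y)\geq t\}$ is the
image of the compact set $\{u\in\cK:u_pu_q\geq t\}$ under $u\mapsto|Au|$, so $H$
is Borel. Let $g(y)$ be the $p$th column of $H(y)$ divided by $\sqrt{h_{pp}(y)}$,
where $p$ is the first index with $h_{pp}(y)>0$. If there is no such index, let
$g(y)=0$. Then $g$ is Borel as well.

If $x\in\cK$ and $(A,x)\notin\cE$, then $H(|Ax|)=xx^\T$. Thus $g(|Ax|)=0$ if
$x=0$, and otherwise $g(|Ax|)=(x_p/|x_p|)\,x$, where $x_p$ is the first nonzero
entry of $x$. In both cases $g(|Ax|)\sim x$. \qed

\section{Proof of \eqref{eq:null}}\label{sec:null}

Let $(A,x)\in\cE$, and take $u\in\cK$ with $|Au|=|Ax|$ and $u\not\sim x$. There
are signs $s_1,\dots,s_m\in\{-1,1\}$ such that
\begin{equation}\label{eq:row}
\sum_{k=1}^n a_{ik}(u_k-s_ix_k)=0,\qquad i=1,\dots,m.
\end{equation}
None of the vectors $u-s_ix$ is zero. Hence there are column indices
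$j_1,\dots,j_m$ and an integer $l\geq1$ such that
\begin{equation}\label{eq:pivot}
|u_{j_i}-s_ix_{j_i}|\geq 1/l,\qquad i=1,\dots,m.
\end{equation}
There are only countably many choices of $(s_i)$, $(j_i)$, and $l$. Fix one, and
let $\cF$ be the set of all pairs $(A,x)$ for which some $u\in\cK$ satisfies
\eqref{eq:row} and \eqref{eq:pivot}. These conditions are closed and $\cK$ is
compact, so $\cF$ is closed. It remains to show that
$(\lambda\otimes\mu)(\cF)=0$.

Call $a_{1j_1},\dots,a_{mj_m}$ the \emph{pivots} of $A$. Fix $x$ and all other
entries of $A$, and let $\cK'$ be the compact set of those $u\in\cK$ that satisfy
\eqref{eq:pivot}. For $u\in\cK'$, the $i$th equation in \eqref{eq:row} says that
$a_{ij_i}=\varphi_i(u)$, where
\begin{equation}\label{eq:phi}
\varphi_i(u)=-\frac{\sum_{k\neq j_i}a_{ik}(u_k-s_ix_k)}{u_{j_i}-s_ix_{j_i}}.
\end{equation}
The map $\varphi=(\varphi_1,\dots,\varphi_m)$ does not depend on the pivots, and
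$(A,x)\in\cF$ exactly when the vector of pivots lies in
$\varphi(\cK')\subseteq\R^m$.

On $\cK'$, the numerator and denominator in \eqref{eq:phi} are bounded affine
functions of $u$, and the denominator has modulus at least $1/l$. So the
$\varphi_i$ are Lipschitz on $\cK'$, with a common constant $L$. The part of
$\cK'$ inside any ball of radius $\rho$ is therefore mapped into a cube of side
$2L\rho$, which gives
\begin{equation}\label{eq:vol}
\operatorname{vol}\varphi(\cK')\leq(2L\rho)^mN_\cK(\rho),\qquad\rho>0.
\end{equation}
By \eqref{eq:small}, this volume is zero. Integrating over the other entries of
$A$ and over $x$ yields $(\lambda\otimes\mu)(\cF)=0$. \qed

\section{Two Extensions}

The proof of Theorem~\ref{thm} is complete. We record two variations that come at
little cost.

\begin{rem}[Hausdorff measure]
Proposition~\ref{prp} holds for every Borel set $\cU$, bounded or not, whose
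$m$-dimensional Hausdorff measure is zero. This is the hypothesis used for linear
measurements in \cite{BGS}.

Indeed, by inner regularity there are compact sets
$\cK_1\subseteq\cK_2\subseteq\dots\subseteq\cU$ whose union has measure
$\mu(\cU)$. For every $\eta>0$, each $\cK_t$ has a countable cover by sets whose
diameters $\delta_r$ satisfy $\sum_r\delta_r^m<\eta$. The right side of
\eqref{eq:vol} can thus be replaced by $L^m\eta$, and \eqref{eq:null} holds for
each $\cK_t$. Let $g_t$ be the decoder built from $\cK_t$. For a.a.\ $A$ and
$\mu$-a.a.\ $x\in\cU$, the sequence $g_t(|Ax|)$ is eventually constant and
equivalent to $x$. Take $g=\lim_tg_t$ where the limit exists, and $g=0$
elsewhere.

In particular, for a.a.\ $A$, a random vector with fewer than $m$ nonzero entries
is recovered up to sign with error probability zero.
\end{rem}

\begin{rem}[Complex signals]
Proposition~\ref{prp} also holds for $\rx\in\C^n$ and $A\in\C^{m\times n}$, with
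$\sim$ meaning equality up to a unimodular factor and $\ldim(\cU)<m$ computed in
$\R^{2n}$. The complex setting is the subject of \cite{TR}, and we claim no
novelty for the statement.

In \eqref{eq:row}, the vector $s=(s_i)$ now lies in the torus $\mathbb{T}^m$. Fix
only $(j_i)$ and $l$, and let $(u,s)$ range over the compact set
$\cK\times\mathbb{T}^m$, which is covered by $O(\rho^{-m}N_\cK(\rho))$ sets of
diameter $O(\rho)$. The map \eqref{eq:phi} is Lipschitz in $(u,s)$ on the subset
where \eqref{eq:pivot} holds. Its image in $\C^m=\R^{2m}$ therefore has volume
$O(\rho^mN_\cK(\rho))$, hence zero. In the decoder, define the real and imaginary
parts of $h_{pq}$ by maximizing those of $u_p\overline{u_q}$ separately. Then
$H(|Ax|)=xx^*$ for $x\in\cK$ with $(A,x)\notin\cE$, and $g$ returns a unimodular
multiple of $x$.
\end{rem}

\end{document}
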